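\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The lengths of projective divisible codes with large divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed prime power $q$, the lengths of projective $\Delta$-divisible codes over $\F_q$ are determined asymptotically: the classical quadratic condition is sufficient up to an error $o(\Delta^2)$. In particular, the largest impossible length is $(1+o(1))\,q^2\Delta^2/(4q-4)$, and for $q=2$, $\Delta=2^r$ it is $4^r-2^r+o(2^r)$. Moreover, projective $16$-divisible binary codes exist for the lengths $163$, $216$, $232$, $247$ but not for $215$, $244$, and projective $9$-divisible ternary codes exist for the lengths $99$, $128$ but not for $77$.
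\end{abstract}

\maketitle

\section{Introduction}
Linear codes whose weights are all multiples of an integer $\Delta$ were introduced by Ward \cite{ward} under the name \emph{$\Delta$-divisible codes}; see \cite{survey} for a survey. A code is \emph{projective} if the columns of a generator matrix span pairwise different points of the projective geometry, and these points are then said to form a $\Delta$-divisible set. Such sets arise as the uncovered points of partial spreads and of other packings of subspaces, so that restrictions on their cardinalities give upper bounds for these packings, see e.g.\ \cite{hkk}. By \cite[Theorem~1]{ward}, the divisor of a projective code over $\F_q$ is a power of the characteristic $p$. We assume this throughout.

If repeated columns are allowed, the possible lengths are known for all parameters \cite{kk,missing}. For projective codes only finitely many lengths are impossible, but the exact list is known just for a few small $q$ and $\Delta$, see e.g.\ \cite{qr,survey}. Let $\mathrm{F}_q(\Delta)$ denote the largest impossible length, the \emph{Frobenius number}. We recall three results.

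\begin{Theorem}\label{thm_known}\leavevmode
\begin{enumerate}[(i)]
\item \cite{hkk,no59} The lengths of projective $8$-divisible binary codes are $15$, $16$, $30$--$32$, $45$--$51$ and all integers from $60$ on. In particular, $\mathrm{F}_2(8)=59$.
\item \cite[Theorem~2]{binary} $\mathrm{F}_2(2^r)\le 4^r-2^{r-1}-1$ for $r\ge2$.
\item \cite{binary,qr} $\mathrm{F}_q(q^r)\le \frac{q^{r+1}-1}{q-1}\,(q^{r+1}-1)-q^{r+1}$ for $r\ge1$.
\end{enumerate}
\end{Theorem}

Part~(i) was completed by Honold, Kiermaier, Kurz and Wassermann \cite{no59}, who excluded length $59$ and asked for corresponding characterizations for other parameters. We give an asymptotic answer for all fields and all divisors. Put $N=q\Delta$ and, for a length $n$, define $m=m(n)$ by
\[
 m\equiv-(q-1)n\pmod N,\qquad 0\le m<N.
\]
The first three MacWilliams identities imply the necessary condition
\begin{equation}\label{eq_quadratic}
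 (q-1)n\ge m(N-m),
\end{equation}
see e.g.\ \cite{hkk}; the argument goes back to Bose and Bush \cite{bb} and underlies the bound of Drake and Freeman \cite{df} for partial spreads. Our main result, Theorem~\ref{thm_main}, says that for fixed $q$ and $\Delta\to\infty$ the condition
\[
 (q-1)n\ge m(N-m)+o(N^2)
\]
is sufficient, uniformly in $m$. Hence $\mathrm{F}_q(\Delta)\sim N^2/(4q-4)$, which is a quarter of the bound in (iii), and the number of impossible lengths is asymptotic to $N^2/(6q-6)$. For $q=2$ the leading term of the Frobenius number already follows from (ii) and \eqref{eq_quadratic}. Here we obtain the second term,
\[
 \mathrm{F}_2(2^r)=4^r-2^r+o(2^r),
\]
and we show that the bound in (ii), which is attained for $r=2$ and $r=3$, is attained for no $r\ge4$.

For $(q,\Delta)=(2,16)$ and $(3,9)$, lists of $19$ and $10$ undecided lengths are given in \cite{no59}; see also \cite{no131} for the binary length $131$. The six largest binary entries are covered by Theorem~\ref{thm_known}.(ii). We decide nine further entries, namely the binary lengths $163$, $215$, $216$, $232$, $244$, $247$ and the ternary lengths $77$, $99$, $128$. No computer calculations are involved.

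Section~\ref{sec_prelim} translates divisible sets into integer-valued functions. The asymptotic characterization is proved in Section~\ref{sec_asymptotic}. The individual lengths are treated in Sections~\ref{sec_non} and~\ref{sec_ex}, and Section~\ref{sec_conclusion} collects what remains open.

\section{Preliminaries}\label{sec_prelim}

Let $V$ be a finite-dimensional vector space over $\F_q$ with dual space $V^*$. Points, lines, planes and solids are subspaces of dimension $1$, $2$, $3$ and $4$. A subspace $L$ is identified with its set of points, but $|L|$ always denotes its number of vectors. Its annihilator in $V^*$ is $L^\perp$. For a multiset $\cP$ of points and $u\in V^*$, the \emph{weight} $w(u)$ is the number of points of $\cP$ outside the kernel of $u$. We call $\cP$ \emph{$\Delta$-divisible} if $\Delta$ divides all weights.

Placing two sets in complementary subspaces shows that the cardinalities of $\Delta$-divisible sets are closed under addition. If $q\mid\Delta$, then the restriction of a $\Delta$-divisible multiset to a hyperplane is $\Delta/q$-divisible, see e.g.\ \cite{hkk,kk}.

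For a point $P$ define $\eps_P\colon V^*\to\Z$ by $\eps_P(u)=q-1$ if $u$ vanishes on $P$, and $\eps_P(u)=-1$ otherwise. Writing $\E$ for the average over $V^*$, we have $\E\,\eps_P=0$, $\E\,\eps_P^2=q-1$, and $\E\,\eps_P\eps_{P'}=0$ for $P\ne P'$. Thus a function
\[
 h=\mu+\sum_P c_P\,\eps_P
\]
has mean $\mu$ and variance $\Var h=(q-1)\sum_P c_P^2$. We call the $c_P$ its \emph{coefficients}. A multiset $\cP$ of cardinality $n$ satisfies $\sum_{P\in\cP}\eps_P=(q-1)n-qw$. In particular, the indicator function of $L^\perp$ is
\begin{equation}\label{eq_indicator}
 1_{L^\perp}=\frac1{|L|}\Bigl(1+\sum_{P\le L}\eps_P\Bigr).
\end{equation}
With $N$ and $m$ as in the introduction we put
\begin{equation}\label{eq_h}
 h_\cP=\frac1N\Bigl(m+\sum_{P\in\cP}\eps_P\Bigr)=a-\frac{w}{\Delta},\qquad\text{where } a=\frac{(q-1)n+m}{N}\in\Z.
\end{equation}

\begin{Lemma}\label{lem_dictionary}
Let $\cP$ be a set of $n$ points.
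\begin{enumerate}[(i)]
\item If $\cP$ is $\Delta$-divisible, then $h=h_\cP$ is integer-valued and
\[
 \sigma:=(q-1)n-m(N-m)=N^2\,\E\,h(h-1)\ge0.
\]
\item If $f=\mu+\frac1N\sum_{P\in\cP}\eps_P$ is integer-valued, then $\cP$ is $\Delta$-divisible, $m\equiv N\mu\pmod N$, and $(q-1)n=N^2\Var f$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i) use $\E\,h=m/N$ and $\E\,h^2=(m^2+(q-1)n)/N^2$. For (ii) use $f(0)-f(u)=w(u)/\Delta$ and $Nf(0)=N\mu+(q-1)n$.
\end{proof}

For a subspace $L$ and a vector $v\notin L$ let $A(L,v)=\{\langle v+x\rangle: x\in L\}$, an affine space with $|L|$ points. The next lemma collects instances of the switching and cone constructions of \cite{binary,hkk}. Sums are sums of multisets.

\begin{Lemma}\label{lem_switch}\leavevmode
\begin{enumerate}[(i)]
\item If $q=2$ and $\dim L=r$, then $L$ and $A(L,v)$ have the same weights modulo $2^r$.
\item If $q=2$, $\dim L=3$ and $v_1+\dots+v_5=0$, then $L$ and $\sum_{i=1}^5A(L,v_i)$ have the same weights modulo $16$.
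\item If $q=3$ and $\dim L=2$, then $2L$ and $A(L,v)$ have the same weights modulo $9$, and so do $L$ and $A(L,v)+A(L,v')$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $u\notin L^\perp$ the weights of $L$ and $A(L,v)$ are $|L|/q$ and $(q-1)|L|/q$. For $u\in L^\perp$ the weight of $L$ is $0$, and that of $A(L,v)$ is $|L|$ if $u(v)\neq0$ and $0$ otherwise. In (ii) the number of $i$ with $u(v_i)\ne0$ is even.
\end{proof}

If a $2^r$-divisible binary set contains an $r$-dimensional subspace $L$, we may thus replace $L$ by $A(L,v)$, with $v$ outside the span of the set. This \emph{switching} increases the cardinality by one.

\section{The lengths of projective $\Delta$-divisible codes for large $\Delta$}\label{sec_asymptotic}

By Lemma~\ref{lem_dictionary} we need integer-valued functions with a prescribed mean $\mu\in[0,1]$ and variance close to $\mu(1-\mu)$, all of whose non-zero coefficients equal $1/N$. We first allow the coefficients to differ by powers of $q$, and we equalize them afterwards.

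Let $\Theta=\{q^j/N: j\in\Z\}$. For $q=p^e$ there are only $e$ possibilities for this set, so we fix $\Theta$ and let $N$ vary subject to $1/N\in\Theta$. Let $\theta$ be the element of $\Theta$ with $1\le\theta<q$. It is an integer, and $\theta=1$ if $\Delta$ is a power of $q$. Put $R=\Z[1/p]$.

\begin{Definition}
A function $\mu+\sum_Pc_P\eps_P$, on a space of any finite dimension, is \emph{admissible} if it is integer-valued and all non-zero $c_P$ lie in $\Theta$. For $\mu\in R$ let $\nu(\mu)\in[0,\infty]$ be the infimum of the variances of the admissible functions with mean $\mu$.
\end{Definition}

Evaluation at $0$ shows that the mean of an admissible function lies in $R$. Clearly $\nu(0)=0$ and $\nu(\mu+1)=\nu(\mu)$.

Both steps rest on one construction. Let $Q=q^s$ with $s\ge1$, and let $L_0,\dots,L_Q$ be a spread of $s$-dimensional subspaces in a space $U$ of dimension $2s$. The $L_j^\perp$ form a spread of $U^*$. Let $\lambda_j$ be their indicator functions. Given functions $g,f_0,\dots,f_Q$ on the dual of a space $Y$, define a function on $(U\oplus Y)^*$ by
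\begin{equation}\label{eq_glue}
 F(x,y)=g(y)+\sum_{j=0}^Q\lambda_j(x)\bigl(f_j(y)-g(y)\bigr).
\end{equation}
Then $F(x,\cdot)=f_j$ for $0\ne x\in L_j^\perp$, and $F(0,\cdot)=\sum_jf_j-Qg$. Hence \emph{$F$ is integer-valued whenever $f_0,\dots,f_Q$ and $Qg$ are}. For a point $P\le Y$, Equation~\eqref{eq_indicator} applied to $L_j$ and $L_j+P$ gives
\begin{equation}\label{eq_product}
 \lambda_j=\frac1Q+\frac1Q\sum_{P'\le L_j}\eps_{P'},\qquad
 \lambda_j\,\eps_P=\frac1Q\sum_{P'\le L_j+P,\ P'\not\le L_j}\eps_{P'}.
\end{equation}
The last sum has $Q$ terms, and the projection onto $Y$ maps each of its points onto $P$.

\begin{Lemma}\label{lem_step}
For $\mu\in R$, $\delta\in\Theta$ and $\tau\in R\cap(0,1)$ we have
\[
 \nu(\mu+\tau\delta)\le\tau\delta^2+(1-\tau)\,\nu(\mu)+\tau\,\nu(\mu+\delta).
\]
\end{Lemma}
\begin{proof}
We may assume that the right-hand side is finite. Let $h_0$ and $h_1$ be admissible with means $\mu$ and $\mu+\delta$. Choose $Q$ so large that $Q\mu$ and $J=\tau Q$ are integers. Let $f_j$ be a copy of $h_1$ for $0\le j<J$ and a copy of $h_0$ for $J\le j\le Q$, where the points of $f_j$ lie in the summand $Y_j$ of $Y=Y_0\oplus\dots\oplus Y_Q$. With the constant $g=\mu$, Equation~\eqref{eq_glue} gives the integer-valued function
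\[
 F=\mu+\delta\sum_{j<J}\lambda_j+\sum_{j=0}^Q\lambda_j\,(f_j-\E f_j).
\]
Expand it by \eqref{eq_product}. The points of $L_j$, $j<J$, get the coefficient $\delta/Q$. A point of $f_j$ with coefficient $c$ yields $Q$ points with coefficient $c/Q$. No point occurs twice, since the $L_j$ are disjoint and the remaining groups of points have different non-zero projections onto $Y$. So $F$ is admissible, its mean is $\mu+\tau\delta$, and
\[
 \Var F=\frac{J(Q-1)}{Q^2}\,\delta^2+\frac{Q+1-J}{Q}\Var h_0+\frac JQ\Var h_1.
\]
Let $Q\to\infty$ and take the infimum over $h_0$ and $h_1$.
\end{proof}

Lemma~\ref{lem_step} can be read as one step of a fair random walk. The step has variance $\tau(1-\tau)\delta^2$ and costs $\tau\delta^2$, which is almost the same for small $\tau$. As in the gambler's ruin problem, a fair walk with small steps that starts at $\mu$ accumulates variance about $\mu(1-\mu)$ before it leaves $(0,1)$. A maximum principle makes this precise.

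\begin{Lemma}\label{lem_variance}
We have $\nu(\mu)=\mu(1-\mu)$ for all $\mu\in R\cap[0,1]$.
\end{Lemma}
\begin{proof}
The lower bound follows from $\E\,h(h-1)\ge0$. Since $\nu(0)=\nu(\theta)=0$, Lemma~\ref{lem_step} with $\delta=\theta$ and $\tau=x/\theta$ shows that
\begin{equation}\label{eq_crude}
 \nu(x)\le\theta x\le qx\qquad\text{for }x\in R\cap[0,1).
\end{equation}
In particular, $\nu$ is finite on $R$.

Now let $\delta\in\Theta$ with $\delta<1$. Let $\tau$ be a negative power of $p$, so small that $\mu$ is an integer multiple of $\eta=\tau\delta$. Consider the finite set $G=\eta\Z\cap[0,1+\delta]$ and the function $\psi(x)=x(1-x)/(1-\tau)$. If $x\in G$ and $0<x<1$, then $x-\eta$ and $x-\eta+\delta$ lie in $G$, and direct calculation gives
\[
 \psi(x)=\tau\delta^2+(1-\tau)\,\psi(x-\eta)+\tau\,\psi(x-\eta+\delta).
\]
By Lemma~\ref{lem_step}, the difference $D=\nu-\psi$ therefore satisfies
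\[
 D(x)\le(1-\tau)\,D(x-\eta)+\tau\,D(x-\eta+\delta).
\]
Consequently, the smallest $x\in G$ at which $D$ attains its maximum over $G$ does not lie in $(0,1)$. We have $D(0)=0$, and for $1\le x\le1+\delta$ periodicity and \eqref{eq_crude} give $D(x)\le q\delta+4\delta$. Thus
\[
 \nu(\mu)\le\frac{\mu(1-\mu)}{1-\tau}+(q+4)\delta,
\]
where $\delta$ and $\tau$ can be taken arbitrarily small.
\end{proof}

\begin{Lemma}\label{lem_flat}
Let $h$ be admissible with mean $\mu$, and let $\kappa>0$. For every sufficiently large $N=q\Delta$ with $1/N\in\Theta$ there is a $\Delta$-divisible set whose cardinality $n$ satisfies
\[
 m(n)\equiv N\mu\pmod N\qquad\text{and}\qquad(q-1)n\le(1+\kappa)N^2\Var h.
\]
\end{Lemma}
\begin{proof}
Write $h=\mu+\sum_{i=1}^tc_i\eps_{P_i}$ with different points $P_i\le V$ and $c_i\in\Theta$. If $t=0$, take the empty set. Otherwise we consider functions
\begin{equation}\label{eq_shape}
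 f=\mu+\sum_{i=1}^tc_i\varphi_i,\qquad\varphi_i=\frac1{K_i}\sum_{P\in\cP_i}\eps_P,
\end{equation}
where the $\cP_i$ are sets of points in some space $X$, such that
\begin{enumerate}[(a)]
\item $f$ and $\varphi_1,\dots,\varphi_t$ are integer-valued;
\item some linear map $\pi\colon X\to V$ sends every point of $\cP_i$ onto $P_i$, for all $i$.
\end{enumerate}
By (b) the $\cP_i$ are disjoint. The function $h$ itself has this form, with all $K_i=1$.

Let $T$ be one of the subspaces $\{0\},P_1,\dots,P_t$, and let $Q>1$ be a power of $q$ for which $Q\mu$ and all $Qc_i$ are integers. We claim that $f$ can be replaced by another function of this form, in which $K_i$ is multiplied by $Q$ if $P_i\ne T$ and is unchanged if $P_i=T$, and whose variance is at most $(1+1/Q)\Var f$.

To see this, put $W=\pi^{-1}(T)$ and write $X=W\oplus Z$. A point of $\cP_i$ lies in $W$ if and only if $P_i=T$. Let $g=\mu$ if $T=\{0\}$, and $g=\mu+c_i\varphi_i$ if $T=P_i$. By (a), $Qg$ is integer-valued. Let $Y=W\oplus Z_0\oplus\dots\oplus Z_Q$ with copies $Z_j$ of $Z$, and let $\iota_j\colon X\to Y$ be the embedding that fixes $W$ and identifies $Z$ with $Z_j$. For a function $\varphi$ on $X^*$ put $\varphi^{(j)}(y)=\varphi(y\circ\iota_j)$, so that $\eps_P^{(j)}=\eps_{\iota_j(P)}$. The function $g^{(j)}$ does not depend on $j$, and we denote it by $g$ again.

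Apply \eqref{eq_glue} with $f_j=f^{(j)}$. The result is the integer-valued function $F=\mu+\sum_ic_i\varphi_i'$, where
\[
 \varphi_i'=\varphi_i^{(0)}\ \text{ if }P_i=T,\qquad
 \varphi_i'=\sum_{j=0}^Q\lambda_j\,\varphi_i^{(j)}\ \text{ if }P_i\ne T.
\]
The $\varphi'_i$ are integer-valued as well. For points $P\not\le W$, different pairs $(j,P)$ give different points $\iota_j(P)$. So if $P_i\ne T$, then \eqref{eq_product} replaces every point of $\cP_i$ by $Q(Q+1)$ points, without any repetition, and divides the coefficient by $Q$. This multiplies the contribution of $\cP_i$ to the variance by $1+1/Q$. Finally, (b) holds for the linear map that vanishes on $U$ and equals $\pi\circ\iota_j^{-1}$ on $\iota_j(X)$ for each $j$. This proves the claim.

Choose a large $K\in\Theta$ and put $Q_i=K/c_i$ for $1\le i\le t$. These are powers of $q$. Let $Q_0$ be another large power of $q$. Starting from $h$, apply the claim successively with
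\[
 (T,Q)=(P_1,Q_1),\ \dots,\ (P_t,Q_t),\ (\{0\},Q_0).
\]
This is permitted because the condition on $Q$ involves only $\mu$ and the $c_i$, which never change. At the end $K_i=Q_0Q_1\cdots Q_t/Q_i$, so every non-zero coefficient equals
\[
 \frac{c_i}{K_i}=\frac{K}{Q_0Q_1\cdots Q_t}.
\]
The variance has grown by a factor of at most $\prod_{i=0}^t(1+1/Q_i)$. Fix $K$ such that this product is at most $1+\kappa$ for all large $Q_0$. As $Q_0$ varies, the common coefficient runs through all sufficiently small elements $1/N$ of $\Theta$. Now apply Lemma~\ref{lem_dictionary}.(ii).
\end{proof}

\begin{Theorem}\label{thm_main}
Let $q$ be a power of the prime $p$ and let $\kappa>0$. There is a constant $\Delta_0=\Delta_0(q,\kappa)$ with the following property. Let $\Delta$ be a power of $p$, $N=q\Delta$, $n\ge1$, and let $m\in\{0,\dots,N-1\}$ satisfy $m\equiv-(q-1)n\pmod N$.
\begin{enumerate}[(i)]
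\item If $(q-1)n<m(N-m)$, then no projective $\Delta$-divisible code of length $n$ over $\F_q$ exists.
\item If $(q-1)n\ge m(N-m)+\kappa N^2$ and $\Delta\ge\Delta_0$, then such a code exists.
\end{enumerate}
\end{Theorem}
\begin{proof}
Part (i) is the known condition \eqref{eq_quadratic}, see Lemma~\ref{lem_dictionary}.(i). For (ii) we may fix $\Theta$. We use two auxiliary $\Delta$-divisible sets. The first is a subspace with $\theta N$ vectors. It has $(\theta N-1)/(q-1)$ points, and hence residue $m=1$. For the second, take a subspace $L$ with $\theta\Delta$ vectors and the union of $q/\theta$ disjoint affine spaces $A(L,v)$. Each of its weights is a multiple of $\theta\Delta$ or equals $(q-1)\Delta$, and it has exactly $N$ points.

Fix a power $M$ of $p$ with $(q+1)/M\le\kappa/2$. Apply Lemmas~\ref{lem_variance} and~\ref{lem_flat} to the finitely many values $\mu=j/M$, $0\le j<M$. For all large $N$ and each of these $\mu$ we obtain a $\Delta$-divisible set whose cardinality $n_\mu$ satisfies
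\[
 m(n_\mu)=N\mu\qquad\text{and}\qquad(q-1)n_\mu\le\bigl(\mu(1-\mu)+\kappa/2\bigr)N^2.
\]
Write $m=N\mu+m'$ with such a $\mu$ and $0\le m'<N/M$, and add $m'$ copies of the first auxiliary set. The resulting cardinality $n'$ has $m(n')=m$. Since $x(1-x)$ has Lipschitz constant $1$ on $[0,1]$,
\[
 (q-1)n'\le m(N-m)+\Bigl(\frac1M+\frac\kappa2+\frac qM\Bigr)N^2\le(q-1)n.
\]
As $q-1$ is coprime to $N$, the difference $n-n'$ is a non-negative multiple of $N$. Adding copies of the second auxiliary set completes the proof.
\end{proof}

\begin{Corollary}
For fixed $q$ and $\Delta\to\infty$ through the powers of $p$ we have
\[
 \mathrm{F}_q(\Delta)=\Bigl(\frac14+o(1)\Bigr)\frac{q^2\Delta^2}{q-1},
\]
and the number of impossible lengths is $\bigl(\frac16+o(1)\bigr)\frac{q^2\Delta^2}{q-1}$.
\end{Corollary}
\begin{proof}
The integers $n\ge0$ with a given value of $m$ form a residue class modulo $N$. Since $N$ is a length, the impossible lengths in this class are those below its smallest realizable member. By Theorem~\ref{thm_main}, that member is $m(N-m)/(q-1)+o(N^2)$, uniformly in $m$. Now use $\max_m m(N-m)=\lfloor N^2/4\rfloor$ and $\sum_m m(N-m)=(N^3-N)/6$.
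\end{proof}

\begin{Corollary}\label{cor_binary}
We have $\mathrm{F}_2(2^r)=4^r-2^r+o(2^r)$. For every $r\ge3$ there is a $2^r$-divisible binary set of cardinality $3\cdot2^{r-1}(2^{r-1}+1)$, and
\[
 4^r-2^r+2^{r/2}-2<\mathrm{F}_2(2^r)\le4^r-5\cdot2^{r-3}.
\]
\end{Corollary}
\begin{proof}
Here $N=2^{r+1}$, and both $N-1$ and $N$ are lengths. For $n=4^r-2^r+t$ with $0\le t<2^r$ we have $m(N-m)=4^r-t^2$. So $n$ is impossible if $t(t+1)<2^r$, and $t=\lfloor2^{r/2}\rfloor-1$ gives the lower bound.

All $n\ge4^r-2^{r-1}$ are lengths by Theorem~\ref{thm_known}.(ii). Since \cite{binary} only indicates the proof, we supply it. Sums of $2^{r-1}$ terms $N-1$ or $N$ cover $[4^r-2^{r-1},4^r]$. Switching members of a spread of $r$-dimensional subspaces of $\F_2^{2r}$ covers $[4^r-1,4^r+2^r]$. A hyperoval in the plane over $\F_{2^r}$, read over $\F_2$, consists of $2^r+2$ disjoint $r$-dimensional subspaces, of which every hyperplane contains none or two. Their union is therefore $2^r$-divisible, and switching covers $[4^r+2^r-2,4^r+N]$. Adding multiples of $N$ gives all larger values.

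Next, fix $0<\kappa<1$ and let $n=4^r-m$ with $0\le m\le(1-\kappa)2^r$. Then
\[
 n-m(N-m)\ge\kappa^24^r-2^r\ge\kappa^2N^2/8
\]
for large $r$, so $n$ is a length by Theorem~\ref{thm_main}. This proves the asymptotic formula.

Finally, let $Q=2^{r-1}$ and let $L_0,\dots,L_Q$ be a spread of $U=\F_2^{2r-2}$. Extend each $L_j$ by two new independent vectors to a subspace $X_j$ of dimension $r+1$. For $r\ge3$ both $U$ and the $X_j$ are $2^r$-divisible. Hence so is the set $\sum_jX_j-U$, which has $3Q(Q+1)=(3Q/4+1)N-Q$ points. Adding $Q/4-1$ terms $N-1$ or $N$ gives all $n$ with $4^r-5Q/4<n\le4^r-Q$.
\end{proof}

\section{The non-existence of the binary lengths $215$, $244$ and the ternary length $77$}\label{sec_non}

If the number $\sigma$ of Lemma~\ref{lem_dictionary} is small, then the term $u=0$ in $\E\,h(h-1)$ forces the dimension to be large. An upper bound for the dimension comes from the projection argument of \cite{no59}.

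\begin{Lemma}\label{lem_secants}
If a $\Delta$-divisible set of $n$ points over $\F_q$ exists, then there is one in a space $\F_q^k$ with $\frac{q^k-1}{q-1}\le n+(q-1)\binom n2$.
\end{Lemma}
\begin{proof}
If the inequality fails, some point lies neither in the set nor on a line joining two of its points. Projection from this point gives a $\Delta$-divisible set of $n$ points in dimension $k-1$.
\end{proof}

For $q=2$ we identify points with non-zero vectors. Then $\eps_x(u)=(-1)^{u(x)}$ and $\eps_x\eps_y=\eps_{x+y}$, where $\eps_0=1$. It turns out that the codewords contributing to $\sigma$ form a divisible multiset themselves.

\begin{Lemma}\label{lem_derived}
Let $\cP$ be a $\Delta$-divisible set in $V=\F_2^k$, with $h=h_\cP$, $a$ and $\sigma$ as in Section~\ref{sec_prelim}. Let $\cM$ be the multiset of points of $V^*$ in which $u\ne0$ has multiplicity $h(u)(h(u)-1)/2$. Then
\[
 \#\cM=\frac{2^{k-1}\sigma}{N^2}-\binom a2.
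\]
If $2^{k-1}\ge N^2$, then $\cM$ is $2^{k-1}/N^2$-divisible.
\end{Lemma}
\begin{proof}
The cardinality follows from Lemma~\ref{lem_dictionary}.(i) and $h(0)=a$. Squaring \eqref{eq_h} gives
\[
 N^2h(h-1)=\sigma+\sum_{x\ne0}b_x\eps_x,\qquad b_x=(2m-N)1_\cP(x)+2\,\#\bigl\{\{y,z\}\subseteq\cP:y+z=x\bigr\}.
\]
All $b_x$ are even, and $\sigma$ is even because $n\equiv m\pmod2$. The weight of $\cM$ at a non-zero $x\in V=V^{**}$ is
\[
 \sum_{u\in V^*}\frac{h(u)(h(u)-1)}2\cdot\frac{1-\eps_x(u)}2=\frac{2^{k-1}}{N^2}\cdot\frac{\sigma-b_x}2.\qedhere
\]
\end{proof}

The multiplicities of $\cM$ are among the numbers $0,1,3,6,10,\dots$, and we call a multiset with this property \emph{triangular}. As an illustration, take $\Delta=8$ and $n=59$. Here $a=\sigma=4$ and $\#\cM=2^{k-7}-6$, so by Lemma~\ref{lem_secants} we may assume $k=10$. Then $\cM$ is $2$-divisible of cardinality $2$, hence a double point, which is not triangular. This recovers the main result of \cite{no59}.

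Part (i) of the next lemma can also be read off from the classification in \cite{koerner}.

\begin{Lemma}\label{lem_triangular}
Over $\F_2$ there is no triangular multiset that is (i) $4$-divisible of cardinality $11$, or (ii) $8$-divisible of cardinality $43$.
\end{Lemma}
\begin{proof}
Suppose that $\cM$ is such a multiset. We may assume that it spans $\F_2^k$. Let $\cM(x)$ be the multiplicity of $x$, and let $t$ be the number of points of multiplicity $3$.

(i) The function $g=2-w/4=\frac18\bigl(5+\sum_x\cM(x)\eps_x\bigr)$ equals $2$ at $0$ and takes the values $0$ and $1$ elsewhere. From $0\le8\,\E\,g(1-\eps_x)=5-\cM(x)$ we see that all non-zero multiplicities are $1$ or $3$. Thus
\[
 2^{1-k}=\E\,g(g-1)=\frac{25+11+6t}{64}-\frac58,
\]
that is, $6t-4=2^{7-k}$. The code of $\cM$ is doubly-even and hence self-orthogonal. Deleting two copies of each triple point preserves self-orthogonality and the dimension, so $2k\le11-2t$ and $k\le5-t$. We get $6t-4\ge2^{t+2}$, which is false for every $t\ge0$.

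(ii) A weight $32$ or $40$ would leave a $4$-divisible triangular multiset of cardinality $11$ or $3$ in a hyperplane. So all weights are at most $24$, and $g=3-w/8=\frac1{16}\bigl(5+\sum_x\cM(x)\eps_x\bigr)$ is non-negative. As before, all non-zero multiplicities are $1$ or $3$. Since $g(0)=3$, we have $0<\E\,g(g-1)=(6t-12)/256$, so there are three triple points $x,y,z$. If they are not collinear, then
\begin{align*}
 0&\le16\,\E\,g(1-\eps_x)(1-\eps_y)(1-\eps_z)\\
 &=-4+\cM(x+y)+\cM(x+z)+\cM(y+z)-\cM(x+y+z),
\end{align*}
so one of $x+y$, $x+z$, $y+z$ is a triple point too. In either case some line $\ell$ consists of triple points.

There are $34$ points outside $\ell$, so the average weight on $\ell^\perp$ is $17$. Hence some hyperplane through $\ell$ has weight $24$. It carries a $4$-divisible multiset with $10$ points outside $\ell$. For this multiset the average weight on $\ell^\perp$ is $5$, so the weight $8$ occurs there. Restricting once more, we obtain a $2$-divisible triangular multiset consisting of $3\ell$ and two points outside $\ell$. As $3\ell$ is $2$-divisible, these two points coincide. This gives multiplicity $2$, a contradiction.
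\end{proof}

\begin{Theorem}\label{thm_non}
There is no projective $16$-divisible binary code of length $215$ or $244$, and no projective $9$-divisible ternary code of length $77$.
\end{Theorem}
\begin{proof}
In the binary cases $N=32$, and by Lemma~\ref{lem_secants} we may assume $k\le14$. We apply Lemma~\ref{lem_derived}.

For $n=244$ we have $(m,a,\sigma)=(12,8,4)$ and $\#\cM=2^{k-9}-28$. Hence $k=14$, and $\cM$ is $8$-divisible of cardinality $4$, which is impossible.

For $n=215$ we have $(m,a,\sigma)=(9,7,8)$ and $\#\cM=2^{k-8}-21$. Hence $k=13$ or $k=14$, and these are the two cases excluded in Lemma~\ref{lem_triangular}.

In the ternary case $N=27$ and $(m,a,\sigma)=(8,6,2)$. The term $u=0$ in Lemma~\ref{lem_dictionary}.(i) gives $30/3^k\le2/729$, so $k\ge9$. This contradicts Lemma~\ref{lem_secants}, since $(3^9-1)/2=9841>5929=77+2\binom{77}2$.
\end{proof}

\section{The existence of the binary lengths $163$, $216$, $232$, $247$ and the ternary lengths $99$, $128$}\label{sec_ex}

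\begin{Lemma}\label{lem_163}
There is a $16$-divisible binary set of cardinality $163$.
\end{Lemma}
\begin{proof}
We work in $S\oplus X$, where $S=\F_2^6$ and $X=\F_{16}$. Let $L_1,L_2,L_3$ be disjoint planes in $S$, and let $B_1,B_2,B_3$ be the cosets of the group of fifth roots of unity in $\F_{16}^\times$. The elements of each $B_i$ sum to zero. In the $16$-divisible set $S$ replace each $L_i$ by $\sum_{v\in B_i}A(L_i,v)$. The $15$ affine spaces lie in different non-trivial cosets of $S$. By Lemma~\ref{lem_switch}.(ii) we obtain a $16$-divisible set of $63-21+120=162$ points. It contains the solid $X$, which can be switched.
\end{proof}

\begin{Lemma}\label{lem_ovoid}
There are a $16$-divisible binary set of cardinality $232$ and a $9$-divisible ternary set of cardinality $99$.
\end{Lemma}
\begin{proof}
Let $Q=p^s\in\{8,9\}$. The elliptic quadric $xy=z^{Q+1}$ in $\F_Q\times\F_Q\times\F_{Q^2}$ has $Q^2+1$ points over $\F_Q$, and every plane contains $1$ or $Q+1$ of them. Over $\F_p$ it becomes a union of $Q^2+1$ disjoint $s$-dimensional subspaces. A non-zero linear form is non-zero on $Q^2$ or $Q^2-Q$ of these, so the union is $Q^2/p$-divisible.

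Restrict $y$ to an $\F_p$-hyperplane of $\F_Q$. The resulting set is $Q^2/p^2$-divisible. It consists of the subspace $L=\{(x,0,0):x\in\F_Q\}$ and $Q^2(Q/p-1)/(p-1)$ further points, so it has $7+192$ points for $Q=8$ and $4+81$ points for $Q=9$. Replace $L$ according to Lemma~\ref{lem_switch}.(ii) or (iii), using vectors that span different points of a new direct summand. This gives $192+40=232$ and $81+18=99$ points.
\end{proof}

\begin{Lemma}\label{lem_128}
There is a $9$-divisible ternary set of cardinality $128$.
\end{Lemma}
\begin{proof}
Let $L_0,\dots,L_9$ be a line spread of a solid $S$ over $\F_3$, with $L_0=\langle z,z'\rangle$. Choose $a_0,a_1,a_2,x$ independent modulo $S$, with indices in $\F_3$. Put $V_0=\langle z,z',a_0,a_1,a_2,x\rangle$, $b=z'+a_0+a_1+a_2$ and
\[
 X_i=\langle a_{i+1}+z,\ a_{i+2}-z,\ x+ib+z\rangle\qquad(i\in\F_3).
\]
Let $v_1,\dots,v_6$ be the vectors $a_i$ and $x+ib-z$, $i\in\F_3$, and let $v_7,v_8,v_9$ be independent modulo $S+V_0$. The multiset
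\[
 \cM=2L_0+\sum_{j=1}^9A(L_j,v_j)+X_0+X_1+X_2
\]
has $8+81+39=128$ points. By Lemma~\ref{lem_switch}.(iii) its weights agree modulo $9$ with those of $2S+X_0+X_1+X_2$, so it is $9$-divisible.

We check that $L_0$, the nine affine planes and the three planes $X_i$ are pairwise disjoint. The $v_j$ span different points modulo $S$, so the affine planes are disjoint from each other and from $L_0$. They meet $V_0$ only in $\langle v_1\rangle,\dots,\langle v_6\rangle$. Each $X_i$ lies in $V_0$ and is disjoint from $L_0$, so it maps injectively to $V_0/\langle z\rangle$. For $\{i,k,l\}=\F_3$ the images of $X_i$ and $X_k$ span this $5$-dimensional space, so they meet only in the image of $\langle a_l\rangle$. The corresponding points of $X_i$ and $X_k$ are the two different points $\langle a_l\pm z\rangle$, and $a_l\notin X_l$. Finally, the image of $x+ib-z$ lies only in the image of $X_i$, where it comes from $x+ib+z$. Thus the only multiple points of $\cM$ are the four double points on $L_0$. We remove the second copies in two steps.

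For $v\notin\langle z\rangle$ let $[v]=\{\langle v\rangle,\langle v+z\rangle,\langle v-z\rangle\}$. The multiset $\cM$ contains $[z']+[a_0]+[a_1]+[a_2]$. Replace this sum by the four triples
\[
 [z'+s_0a_0+s_1a_1+s_2a_2],\qquad s_i=\pm1,\quad s_0s_1s_2=1.
\]
If $u(z)\ne0$, every triple has weight $2$. If $u(z)=0$, then $[v]$ has weight $3u(v)^2$ modulo $9$, and in $\F_3$ we have
\[
 \sum_{s_0s_1s_2=1}u(z'+s_0a_0+s_1a_1+s_2a_2)^2=u(z')^2+u(a_0)^2+u(a_1)^2+u(a_2)^2.
\]
So $9$-divisibility is preserved. The twelve new points lie in $V_0$ outside $L_0$, with zero $x$-coordinate and non-zero $z'$-coordinate, and $\cM$ has no such point. Now $\langle z\rangle$ is the only double point.

The new multiset contains the affine plane $A(\langle x,b\rangle,z)$, whose points are $\langle z\rangle$, the two points $\langle b\pm z\rangle$ of $[b]$, and the six points $\langle x+ib\pm z\rangle$. Replace it by $A(\langle x,b\rangle,v)$ with $v$ outside the span of all previous vectors. By Lemma~\ref{lem_switch}.(iii) the result is $9$-divisible, and it is a set.
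\end{proof}

\begin{Theorem}\label{thm_ex}
Projective $16$-divisible binary codes exist for the lengths $163$, $216$, $232$ and for all lengths $n\ge247$. Projective $9$-divisible ternary codes exist for the lengths $99$ and $128$.
\end{Theorem}
\begin{proof}
Combine Lemmas~\ref{lem_163}, \ref{lem_ovoid} and~\ref{lem_128} with Corollary~\ref{cor_binary} for $r=4$.
\end{proof}

\section{Conclusion and open problems}\label{sec_conclusion}

Over any fixed field, the quadratic condition \eqref{eq_quadratic} detects all but a vanishing proportion of the impossible lengths of projective $\Delta$-divisible codes. Any further criterion, including the full linear programming method, can exclude only $o(\Delta^2)$ additional lengths.

This falls short of an exact characterization. The proof of Lemma~\ref{lem_flat} uses a separate spread for every coefficient, so the constant $\Delta_0(q,\kappa)$ it produces is very large. We do not know whether the error $o(N^2)$ in Theorem~\ref{thm_main} can be reduced to $O(N^{2-c})$ for some $c>0$. In the binary case, Corollary~\ref{cor_binary} leaves open whether $\mathrm{F}_2(2^r)=4^r-2^r+O(2^{r/2})$.

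Of the lengths listed in \cite{no59}, our results do not decide
\[
 \{130,164,165,185,233,245,246\}
\]
for $16$-divisible binary codes and
\[
 \{70,100,101,102,113,114,115\}
\]
for $9$-divisible ternary codes. By Theorems~\ref{thm_non} and~\ref{thm_ex} we have $\mathrm{F}_2(16)\in\{244,245,246\}$.

\end{document}
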